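\documentclass[aps,prd,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Landauer bound in a Bardeen black hole without a cavity: causality and extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does erasure outside an extremal black hole still release heat when the reservoir has no walls, and therefore no spectral gap? We show that it does whenever the operation takes a finite time. A memory interacts with the massless scalar field of the whole Bardeen exterior, within a shell of optical width $L_*$ and for a time $\tau$. With the field in its ground state, every interaction that resets a maximally mixed bit with error $\epsilon$ releases $Q_\infty\geq2.31\,\hbar c\,(1/2-\epsilon)/(L_*+c\tau)$. The proof is nonperturbative and includes all angular sectors. It bounds the open problem by that of an effective cavity with a discrete spectrum, and it contains the known cavity bound as a special case. For long operations the coefficient improves to $5.50$, and a weak pulse shows that it cannot exceed $2\pi$. For a device spanning a large causal region, we construct a complete reset whose heat is within a factor of two of the lower bound. For many bits we determine the optimal heat of such a device exactly at leading order, and find that the extremal throat lowers it by a factor $(3/5)^{1/3}$ relative to flat space. Finally, for the field at the Hawking temperature, we obtain an explicit bound that stays positive uniformly up to extremality.
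\end{abstract}

\maketitle

\section{Introduction}

Lowering the entropy of a memory by $k_B\Delta\mathcal S$, in contact with a reservoir at temperature $T$, releases a heat \cite{landauer}
\begin{equation}\label{landauer}
Q\geq k_BT\Delta\mathcal S .
\end{equation}
Reeb and Wolf \cite{reeb} proved this for the unitary evolution of a memory and an initially uncorrelated Gibbs reservoir. Jak\v{s}i\'c and Pillet \cite{jaksic} extended it to infinite reservoirs in a thermal (KMS) state, and Basso and Saa \cite{basso} applied their result to a detector in an unconfined field. In a static spacetime, heat and temperature can both be referred to infinity \cite{herrera}. Outside a black hole in equilibrium, $T$ is then the Hawking temperature $T_H$, and the bound vanishes at extremality.

Bounds that survive at zero temperature have been obtained from the finite size of the reservoir. Mohammady, Mohseni, and Omar \cite{mohammady} minimized the heat by rearranging the populations of a discrete spectrum. Timpanaro, Santos, and Landi \cite{timpanaro} gave a bound in terms of the heat capacity. Recently, Andrade and collaborators \cite{andrade} enclosed a scalar field between two mirrors outside a Bardeen black hole. For a maximally mixed bit and a field in its ground state, they found
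\begin{equation}\label{old}
Q_\infty\geq\hbar\omega_1\left(\tfrac12-\epsilon\right),
\end{equation}
where $\omega_1$ is the lowest cavity frequency and $\epsilon$ the reset error. As they point out, their argument excludes a mirror that descends the extremal throat. For a fixed memory, all three bounds tend to zero as the walls are removed.

The duration of the operation supplies another scale. Van Vu and Saito \cite{vu} derived finite-time bounds for Markovian dynamics. Rolandi and Perarnau-Llobet \cite{rolandi} found a cost of order $\hbar/\tau$ for a slowly driven fermionic level at strong coupling. Masanes and Oppenheim \cite{masanes} argued that a finite propagation speed makes any bath effectively finite. We follow this idea, but it cannot be implemented by cutting a region out of a quantum field. The vacuum is entangled across the cut, so the region is not in a ground state of its own.

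Bekenstein-type bounds \cite{bekenstein,casini,blanco,hayden,hollands} address this difficulty in flat spacetime. In particular, Longo \cite{longo} showed that the modular Hamiltonian of a region of width $2R$ is at most $2\pi RH/\hbar c$, which corresponds to an energy $0.11\,\hbar c/R$ per bit. His result covers interacting fields, but it uses spatial translations, which a black hole exterior lacks.

Here we ask whether the field of the open Bardeen exterior must receive heat in every reset of finite duration. For a device of optical width $L_*$ acting for a time $\tau$ on the ground state, we prove that
\begin{equation}\label{headline}
Q_\infty\geq\Delta_B\left(\tfrac12-\epsilon\right),\qquad
\Delta_B\geq\frac{2.31\,\hbar c}{L_*+c\tau}.
\end{equation}
The effective gap $\Delta_B$ belongs to the region $B$ that is causally accessible to the device. If mirrors are present, then $\Delta_B\geq\hbar\omega_1$, so Eq.~(\ref{old}) is included. We then construct protocols that approach the bound, solve the many-bit problem at leading order, and treat the field at $T_H>0$.

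\section{Scalar reservoir in the open exterior}

We set $\hbar=c=k_B=1$. The Bardeen metric is \cite{bardeen}
\begin{equation}
\begin{aligned}
ds^2&=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2,\\
f&=1-\frac{2mr^2}{(r^2+g^2)^{3/2}} .
\end{aligned}
\end{equation}
Its outer horizon satisfies $r_H\geq\sqrt2|g|$, with equality at extremality. The surface gravity is $\kappa=f'(r_H)/2$, and $T_H=\kappa/2\pi$. We use the tortoise coordinate $x\in\mathbb R$, defined by $dx=dr/f$, and the optical radius $\varrho=r/\sqrt f$.

The reservoir is a massless, minimally coupled test field $\Phi$. The rescaled field $\phi=r\Phi$ obeys $(\partial_t^2+A)\phi=0$ on $L^2(\mathbb R\times S^2,dx\,d\Omega)$. In the angular sector $\ell$,
\begin{equation}
A_\ell=-\partial_x^2+V_0+\frac{\ell(\ell+1)}{\varrho^2},\qquad V_0=\frac{ff'}{r}.
\end{equation}
Since $f'=2mr(r^2-2g^2)/(r^2+g^2)^{5/2}$, we have $V_0>0$ outside the horizon. At extremality, $f\simeq(r-r_H)^2/3g^2\simeq3g^2/x^2$ as $x\to-\infty$. Away from extremality, $f$ decays exponentially there. In every case $V_0=O(|x|^{-3})$ at both ends, so the frequency operator $\omega=\sqrt A$ has no gap.

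For real $u$, the field and its momentum at $t=0$ are
\begin{equation}\label{fields}
\begin{aligned}
\phi(u)&=[a(\omega^{-1/2}u)+a^\dagger(\omega^{-1/2}u)]/\sqrt2,\\
\Pi(u)&=-i[a(\omega^{1/2}u)-a^\dagger(\omega^{1/2}u)]/\sqrt2 .
\end{aligned}
\end{equation}
The Hamiltonian $H$, which measures energy at infinity, is the second quantization of $\omega$. Until Sec.~\ref{sec:thermal}, the field starts in its ground state $|0\rangle$. At extremality this is the state at the Hawking temperature.

We will need one infrared estimate. Because $V_0$ has a positive minimum on $[0,|g|]$, we have $|u(0)|^2\leq C\langle u,A_0u\rangle$. Here and below, $C$ denotes constants fixed by the geometry and the origin of $x$. Using $|u(x)-u(0)|^2\leq|x|\,\|\partial_xu\|^2$, we obtain
\begin{equation}\label{hardy}
|u(x)|^2\leq C(|g|+|x|)\langle u,A_\ell u\rangle .
\end{equation}

\section{Local memory and protocol}

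The memory has dimension $d$ and is initially uncorrelated with the field. Unless stated otherwise, its state is $\rho_S=\mathbb I/d$. There is no other entropy sink. The memory Hamiltonian and the interaction may depend on time in any way, and the interaction may be nonlinear in the field. We require only that it involve the field in
\begin{equation}\label{shell}
|x|<L_*/2,\qquad |t|<\tau/2 .
\end{equation}
Thus $\tau$ is the duration measured at infinity. The collective coupling of Ref.~\cite{andrade} and smeared detectors at a fixed angular position are both of this type.

Radial signals satisfy $|dx/dt|\leq1$. Every free field operator in the region (\ref{shell}) is therefore a linear function of the data at $t=0$ in
\begin{equation}
B=(-R,R)\times S^2,\qquad R=\frac{L_*+\tau}{2}.
\end{equation}
Consequently, the interaction-picture evolution $U$ belongs to the von Neumann algebra generated by the memory operators and by $e^{i\phi(u)}$, $e^{i\Pi(u)}$ with $u\in C_c^\infty(B)$. We say that such a unitary is \emph{localized in $B$}. Our lower bounds hold for all these unitaries.

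The heat $Q_\infty$ is the change of $\langle H\rangle$. The error $p_e$ is the final probability of finding the memory outside its target state $|g\rangle$, and a reset must satisfy $p_e\leq\epsilon$.

Let $\chi$ be the projection onto $L^2(B)$. Integrating Eq.~(\ref{hardy}) and summing over the angular sectors gives
\begin{equation}\label{hardy2}
\|\omega^{-1}\chi\|^2=\|\chi\omega^{-1}\|^2\leq CR(|g|+R).
\end{equation}
The fields (\ref{fields}) are thus well defined, and by continuity we may use any $u\in H_0^1(B)$. We also introduce the local number of modes,
\begin{equation}
n_B(E)=\Tr[\chi\,\mathbf 1(\omega\leq E)\,\chi].
\end{equation}
Appendix~\ref{app:modes} shows that it is finite and that, as $E\to\infty$,
\begin{equation}\label{weyl}
n_B(E)\sim\frac{\mathcal VE^3}{6\pi^2},\qquad
\mathcal V=4\pi\int_{-R}^R\varrho^2\,dx .
\end{equation}

\section{Causal restriction of heat}

\subsection{Reduction to an effective cavity}

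A Gaussian vacuum conditioned on the field configuration outside a region is a pure state inside it. This fact is familiar from studies of entanglement after a partial measurement \cite{rajabpour}. We combine it with a lower bound on the Hamiltonian.

Consider the quadratic form $\langle u,\omega u\rangle$ on $C_c^\infty(B)$. The square root is taken in the whole exterior, before restricting to $B$. The closure of this form defines a real, nonnegative, self-adjoint operator on $L^2(B)$. For orthonormal $v_k$ in its form domain and convex $F\geq0$, Jensen's inequality gives Berezin's estimate \cite{berezin}
\begin{equation}\label{berezin}
\sum_kF(\langle v_k,\omega v_k\rangle)\leq\int F(E)\,dn_B(E).
\end{equation}
Taking $F(E)=(E_0-E)_+$ with arbitrary $E_0$ shows that the spectrum is discrete.

From now on, $v_k$ is a real orthonormal eigenbasis, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. These are positive because $\omega$ has no kernel. The lowest is
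\begin{equation}\label{gap}
\Delta_B\equiv\lambda_1=\inf_{u\in C_c^\infty(B)}\frac{\langle u,\omega u\rangle}{\|u\|^2}.
\end{equation}
The vectors $\xi_k=\lambda_k^{-1/2}\omega^{1/2}v_k$ are real and orthonormal. Their closed span $\mathfrak k$ contains $\omega^{1/2}u$ for every $u\in C_c^\infty(B)$, since the expansion of $u$ in the $v_k$ converges in the form norm.

For any $\psi$ in the domain of $\omega^{1/2}$, completeness of the $v_k$ in $L^2(B)$ implies
\begin{equation}
\sum_k\lambda_k|\langle\xi_k,\psi\rangle|^2
=\|\chi\omega^{1/2}\psi\|^2\leq\langle\psi,\omega\psi\rangle .
\end{equation}
Second quantization preserves this order. Hence
\begin{equation}\label{order}
H\geq H_B\equiv\sum_k\lambda_k\,a^\dagger(\xi_k)a(\xi_k).
\end{equation}
The Fock space factorizes as $\mathcal F(\mathfrak k)\otimes\mathcal F(\mathfrak k^\perp)$, and the vacuum is the product $|0_B\rangle|0_\perp\rangle$. We call the first factor, with Hamiltonian $H_B$, the effective cavity.

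The protocol does act on the second factor, but only in a restricted way. For real $\xi\in\mathfrak k^\perp$, let $X(\xi)=a(\xi)+a^\dagger(\xi)$. For real $u\in C_c^\infty(B)$, Eq.~(\ref{fields}) gives
\begin{equation}
\begin{aligned}
{}[X(\xi),\phi(u)]&=0,\\
[X(\xi),\Pi(u)]&=i\sqrt2\,\langle\xi,\omega^{1/2}u\rangle=0 .
\end{aligned}
\end{equation}
The corresponding Weyl operators commute, so $U$ commutes with every $e^{iX(\xi)}$.

The $X(\xi)$ are the position quadratures of all the modes in $\mathfrak k^\perp$, and they generate a maximal abelian algebra on $\mathcal F(\mathfrak k^\perp)$. In their position representation, this space is $L^2(d\mu(z))$ with $\mu$ a Gaussian probability measure, and $|0_\perp\rangle$ is the constant function. A unitary that commutes with all functions of $z$ acts separately at each $z$. Thus $U$ is a family of unitaries $U_z$ on the memory and the effective cavity. The final state of these two systems is
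\begin{equation}\label{mixture}
\rho_{SB}=\int d\mu(z)\,U_z\big(\rho_S\otimes|0_B\rangle\langle0_B|\big)U_z^\dagger ,
\end{equation}
and Eq.~(\ref{order}) gives $Q_\infty\geq\Tr(\rho_{SB}H_B)$.

The remaining modes therefore only select a unitary at random. They cannot lower the joint entropy of the memory and the effective cavity, however small their frequencies are. No measurement is actually performed, and no approximation has been made.

\subsection{Heat bound}

We can now apply the population argument used for closed reservoirs \cite{mohammady,andrade}. Let $|j\rangle$ be the eigenstates of $H_B$, with energies $0=E_0<E_1\leq\cdots$, where $E_1=\Delta_B$. For $\rho_S=\mathbb I/d$, Eq.~(\ref{mixture}) implies $\rho_{SB}\leq\mathbb I/d$. The probabilities $P_j=\langle g,j|\rho_{SB}|g,j\rangle$ then satisfy
\begin{equation}
P_j\leq\frac1d,\qquad\sum_jP_j=1-p_e .
\end{equation}
We have $Q_\infty\geq\sum_jP_jE_j$, and this sum is smallest when the lowest levels are filled first. Therefore,
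\begin{equation}\label{general}
Q_\infty\geq\frac1d\int_0^{(1-p_e)d}E_{\lfloor s\rfloor}\,ds .
\end{equation}
For one bit, every unitary localized in $B$ thus obeys
\begin{equation}\label{main}
Q_\infty\geq\Delta_B\left(\tfrac12-p_e\right)\geq\Delta_B\left(\tfrac12-\epsilon\right).
\end{equation}

The reduction also applies to an arbitrary $\rho_S$. By concavity, the entropy of $\rho_{SB}$ is at least that of $\rho_S$. By subadditivity, the final entropy of the effective cavity is then at least $\Delta\mathcal S$. The Gibbs variational principle gives, for every $\beta>0$,
\begin{equation}
\beta Q_\infty\geq\Delta\mathcal S-\ln\mathcal Z_B(\beta),\qquad
\mathcal Z_B=\Tr e^{-\beta H_B}.
\end{equation}
This extends the zero-temperature bound of Ref.~\cite{timpanaro} to the infinite reservoir, with a finite partition function.

Nothing in the derivation changes if $A$ has Dirichlet walls and $B$ is intersected with the space between them. Equation~(\ref{gap}) then gives $\Delta_B\geq\omega_1$. Equality holds when $B$ fills the cavity, and we recover Eq.~(\ref{old}). Otherwise the inequality is strict, because the fundamental cavity mode is nondegenerate and has no interior zeros.

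\subsection{Size of the effective gap}

Let $\mu_1<\mu_2$ be the first two eigenvalues of the form of $(-\partial_y^2)^{1/2}$, restricted to functions vanishing outside $(-1,1)$. The first eigenfunction is even. Kulczycki, Kwa\'snicki, Ma\l{}ecki, and St\'os \cite{kkms} obtained two-sided bounds that give
\begin{equation}
\mu_1=1.15777\ldots,\qquad\mu_2=2.75475\ldots .
\end{equation}
Since $A_\ell\geq-\partial_x^2$ and the square root is operator monotone, rescaling Eq.~(\ref{gap}) yields
\begin{equation}\label{explicit}
\Delta_B\geq\frac{\mu_1}{R}=\frac{2\mu_1}{L_*+\tau}.
\end{equation}
This proves Eq.~(\ref{headline}). The estimate is independent of $m$, $g$, and the position of the device, which may lie arbitrarily deep in the extremal throat. For a completely erased bit it gives $Q_\infty\geq0.57/R$, about five times the flat-space scale quoted in the Introduction.

Long waves are reflected by the curvature potential, and this raises the gap. For a fixed geometry and a fixed center of the device, Appendix~\ref{app:long} shows that
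\begin{equation}\label{long}
\liminf_{R\to\infty}R\Delta_B\geq\mu_2 .
\end{equation}

\section{Protocols approaching the bound}

Choose real orthonormal $u_1,\dots,u_M\in H_0^1(B)$ with $\langle\omega u_k,\omega u_l\rangle=\nu_k^2\delta_{kl}$. They define local oscillators
\begin{equation}
c_k=\frac{\nu_k\phi(u_k)+i\Pi(u_k)}{\sqrt{2\nu_k}},\qquad
H_M=\sum_k\nu_kc_k^\dagger c_k .
\end{equation}
We write $\langle F(\omega)\rangle_k=\langle u_k,F(\omega)u_k\rangle$, and omit the index when $M=1$.

For large $R$, a useful choice is the $\ell=0$ mode equal to $\sqrt{2/R}\,\sin(\pi x/R)$ on $0<x<R$ and zero elsewhere. We call it the sine mode. Its frequency satisfies
\begin{equation}\label{sine}
0\leq R^2\nu^2-\pi^2\leq\frac{2\pi^2}{R}\int_0^Rx^2V_0\,dx\longrightarrow0 .
\end{equation}

\subsection{Weak pulse from a fixed device}

We first show that the device (\ref{shell}), however thin, can couple to any $\ell=0$ mode $u\in C_c^\infty(-R,R)$. Let $P=\partial_t^2+A_0$. By the time-slice property, $c^\dagger=\iint k\phi\,dt\,dx$ for a smooth $k$ supported arbitrarily close to $\{0\}\times\operatorname{supp}u$. We may take its support inside $|t|<\tau/2$ and $|t|+|x|\leq R-2\delta$, for some $0<\delta<L_*/2$.

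Split $k$ smoothly into a part inside the shell and parts $k_\pm$ supported in $\pm x>(L_*-\delta)/2$. Solve $Pv=k_+$ with $x$ as the evolution variable, starting from $v=0$ for $x\geq R$. Finite propagation speed confines $v$ to $|t|+x\leq R-2\delta$. Let $\theta(x)$ rise smoothly from $0$ to $1$ between $L_*/2-\delta$ and $(L_*-\delta)/2$. Then
\begin{equation}
k_+-P(\theta v)=-[P,\theta]v
\end{equation}
is supported in the region (\ref{shell}). It defines the same operator as $k_+$, since $P\phi=0$. Treating $k_-$ likewise, we obtain $c^\dagger=\iint j\phi\,dt\,dx$ with $j$ smooth and supported in that region.

With $\sigma_-=|g\rangle\langle e|$, consider the interaction
\begin{equation}
H_I(t)=\eta\,\sigma_-\int j(t,x)\phi(t,x)\,dx+\mathrm{h.c.}
\end{equation}
On the initial state, the $n$th Dyson term is bounded by $(\mathrm{const}\times\eta)^n/\sqrt{n!}$, both in norm and after applying $H^{1/2}$. We may therefore expand $U=1-i\eta(\sigma_-c^\dagger+\sigma_+c)+O(\eta^2)$, which gives
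\begin{equation}
\begin{aligned}
\tfrac12-p_e&=\tfrac12\eta^2\langle0|[c,c^\dagger]|0\rangle+O(\eta^3),\\
Q_\infty&=\tfrac12\eta^2\langle0|cHc^\dagger+c^\dagger Hc|0\rangle+O(\eta^3).
\end{aligned}
\end{equation}
Equation~(\ref{fields}) implies $\langle0|\phi(u)H\phi(u)|0\rangle=1/2$ and $\langle0|\Pi(u)H\Pi(u)|0\rangle=\nu^2/2$. Hence $Q_\infty/(\frac12-p_e)\to\nu$ as $\eta\to0$.

Let $\Delta_{\rm opt}$ be the largest constant for which $Q_\infty\geq\Delta_{\rm opt}(\frac12-p_e)$ holds for all interactions in the region (\ref{shell}). We have shown that it lies between $\Delta_B$ and the lowest Dirichlet frequency of $B$. For a fixed device and $\tau\to\infty$, Eqs.~(\ref{long}) and (\ref{sine}) give
\begin{equation}\label{window}
5.509+o(1)\leq\tau\Delta_{\rm opt}\leq2\pi+o(1).
\end{equation}
The dependence on $\tau$ is thus optimal, and the asymptotic coefficient can be improved by less than $15\%$.

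\subsection{Complete reset}

A weak pulse erases only a small part of the bit. To reach small errors, we now allow any unitary localized in $B$, as for an impulsive device spanning that region. We denote by $Q_B(d,\epsilon)$ the infimum of the heat over these unitaries with $p_e\leq\epsilon$.

For a real orthonormal basis $e_\alpha$ spanning a core of $\omega$, we can write $H=\sum_\alpha Z_\alpha^\dagger Z_\alpha$, where
\begin{equation}
Z_\alpha=[\phi(\omega e_\alpha)+i\Pi(e_\alpha)]/\sqrt2
\end{equation}
annihilates the vacuum. The part of $Z_\alpha$ that involves the chosen oscillators is
\begin{equation}
Y_\alpha=\sum_k\frac{\langle e_\alpha,\omega u_k\rangle\phi(u_k)+i\langle e_\alpha,u_k\rangle\Pi(u_k)}{\sqrt2}.
\end{equation}
If $U$ acts only on the memory and these oscillators, it commutes with $Z_\alpha-Y_\alpha$. Therefore,
\begin{equation}\label{exactheat}
Q_\infty=\sum_\alpha\big\langle[Y_\alpha,U]^\dagger[Y_\alpha,U]\big\rangle_i ,
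\end{equation}
where the subscript denotes the initial state. The canonical commutation relations give
\begin{equation}\label{YY}
\sum_\alpha Y_\alpha^\dagger Y_\alpha=H_M+\gamma,\quad
\gamma=\frac12\sum_k(\nu_k-\langle\omega\rangle_k)\geq0 .
\end{equation}
The vacuum expectation of this operator is
\begin{equation}\label{w}
w=\langle H_M\rangle_i+\gamma=\frac14\sum_k\big(\nu_k^2\langle\omega^{-1}\rangle_k-\langle\omega\rangle_k\big).
\end{equation}

Take one oscillator, with number states $|n\rangle$ and vacuum occupation $\bar n$. Label the memory states $g,e$ by $s=0,1$. Let $U_K$ be the permutation
\begin{equation}
\begin{aligned}
|s,n\rangle&\mapsto|g,2n+s\rangle,&&n<K,\\
|g,n\rangle&\mapsto|e,n-K\rangle,&&K\leq n<2K,
\end{aligned}
\end{equation}
which fixes all other states. Its error is at most $\bar n/K$.

As $K\to\infty$, $U_K$ tends strongly to the isometry $V:|s,n\rangle\mapsto|g,2n+s\rangle$. The two maps agree for $n<K$, and neither raises $n$ above $2n+1$. Since $\bar n$ is finite, Eq.~(\ref{exactheat}) converges to the same expression with $V$ in place of $U$.

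The cross terms in that expression vanish. Indeed, the memory is initially diagonal in $s$, the image of $V$ at fixed $s$ has definite parity, and $Y_\alpha$ reverses parity. Equations~(\ref{YY}) and (\ref{w}) then give, for every $\epsilon>0$,
\begin{equation}
Q_B(2,\epsilon)\leq\nu\left(2\bar n+\tfrac12\right)+\gamma+w\leq\frac\nu2+3w .
\end{equation}
For the sine mode, $R\nu\to\pi$, and Appendix~\ref{app:long} gives $Rw\to0.3879\ldots$. Together with Eq.~(\ref{long}), this shows that, for all sufficiently large $R$ and all $0<\epsilon<1/2$,
\begin{equation}\label{complete}
\frac{2.75\,(1-2\epsilon)}{L_*+\tau}\leq Q_B(2,\epsilon)\leq\frac{5.47}{L_*+\tau}.
\end{equation}
The optimal heat stays bounded as $\epsilon\to0$, and in this limit it is determined within a factor of two.

\section{Optimal heat for a large memory}

We next take $d=2^N$ at extremality, and let $N\to\infty$ with $B$ and $0<\epsilon<1$ fixed. Define $S=N\ln2$ and an auxiliary temperature $\Theta$ by
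\begin{equation}
S=\frac{2\pi^2}{45}\mathcal V\Theta^3 .
\end{equation}

For the lower bound, we use Eq.~(\ref{berezin}) with $F(E)=-\ln(1-e^{-E/\Theta})$. Since $n_B(E)=O(E)$ at small $E$ (Appendix~\ref{app:modes}), Eq.~(\ref{weyl}) gives
\begin{equation}
\ln\mathcal Z_B(1/\Theta)\leq\int_0^\infty\frac{n_B(E)\,dE}{\Theta(e^{E/\Theta}-1)}\sim\frac S4 .
\end{equation}
The ordered levels obey $(j+1)e^{-E_j/\Theta}\leq\mathcal Z_B$, so $E_{\lfloor s\rfloor}\geq\Theta(\ln s-\ln\mathcal Z_B)$. Equation~(\ref{general}) then yields
\begin{equation}\label{manylow}
Q_B(2^N,\epsilon)\geq(1-\epsilon)\tfrac34\Theta S\,[1-o(1)].
\end{equation}

For the upper bound, fix $0<\delta<\epsilon$. Let the $u_k$ be the Dirichlet eigenfunctions of $A$ on $B$ with $\nu_k\leq E_c=\Lambda\Theta$, where $\Lambda$ is a large constant. By Weyl's law, the counting function $n_D$ of the Dirichlet frequencies also has the asymptotic form (\ref{weyl}).

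We first show that these oscillators are almost unexcited in the vacuum. The inequality $\omega+\nu_k^2/\omega\geq2\nu_k$ and Eq.~(\ref{w}) give
\begin{equation}
w\leq\frac{E_c^2}{2}\sum_k\big(\langle\omega^{-1}\rangle_k-\nu_k^{-1}\big),
\end{equation}
where each term is nonnegative by Jensen's inequality. In units $|g|=1$,
\begin{equation}
\frac1\omega\leq\frac1{E_c}+\int_1^{E_c}\frac{\mathbf 1(\omega\leq E)}{E^2}dE+\frac{\mathbf 1(\omega\leq1)}{\omega},
\end{equation}
whereas $\sum_k\nu_k^{-1}=M/E_c+\int_0^{E_c}n_DE^{-2}dE$. Applying the Cauchy--Schwarz inequality to the last term of the displayed bound, we find
\begin{equation}
\frac{2w}{E_c^2}\leq\int_1^{E_c}\frac{n_B-n_D}{E^2}dE+\|\omega^{-1}\chi\|\sqrt{Mn_B(1)} .
\end{equation}
The right-hand side is $o(E_c^2)$, so $w=o(\Theta^4)$.

Let $\mathcal G$ be the set of levels of $H_M$ with energy at most $\Theta^2\sqrt w=o(\Theta^4)$. By Markov's inequality, the vacuum lies in $\mathcal G$ with probability $1-o(1)$. Since $\ln\Tr e^{-\beta H_M}=O(\beta^{-3})$ uniformly in $M$, we have $|\mathcal G|=e^{o(S)}$.

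Next, consider the Gibbs state of $H_M$ at temperature $(1+\delta)\Theta$. For large $\Lambda$ and $N$, Weyl's law shows that its entropy exceeds $(1+\delta)S$. Its mean energy is at most $\frac34(1+\delta)^4\Theta S\,[1+o(1)]$, and its energy variance is $O(\Theta^5)$. By Chebyshev's inequality, $H_M$ has at least $e^{(1+\delta/2)S}$ levels below
\begin{equation}
E_*=\tfrac34(1+\delta)^5\Theta S .
\end{equation}

Choose a set $J$ of $\lceil(1-\epsilon+\delta)d\rceil$ memory basis states that includes $g$. Let $\mathcal L\supset\mathcal G$ consist of the lowest $|J||\mathcal G|$ levels, which all lie below $E_*$. The protocol exchanges the two equally large sets
\begin{equation}
(J\setminus\{g\})\times\mathcal G\quad\text{and}\quad\{g\}\times(\mathcal L\setminus\mathcal G)
\end{equation}
and fixes all other basis states. Its error is at most $\epsilon-\delta+o(1)$, and it raises $\langle H_M\rangle$ by at most $E_*|J|/d$. The triangle inequality in Eq.~(\ref{exactheat}) gives
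\begin{equation}
\sqrt{Q_\infty}\leq\sqrt{E_*|J|/d+w}+\sqrt w .
\end{equation}
Letting $N\to\infty$ and then $\delta\to0$ matches Eq.~(\ref{manylow}). Therefore,
\begin{equation}\label{many}
\lim_{N\to\infty}\frac{Q_B(2^N,\epsilon)}{(N\ln2)^{4/3}}
=\frac34(1-\epsilon)\left(\frac{45}{2\pi^2\mathcal V}\right)^{1/3}.
\end{equation}
The exponent $4/3$ was found for a finite phonon bath in Ref.~\cite{timpanaro}. Here the reservoir is infinite, causality fixes the volume, and the coefficient is attained.

At extremality, $\varrho^2\sim x^2$ as $x\to+\infty$ and $\varrho^2\sim\frac23x^2$ in the throat. Thus $\mathcal V\sim\frac53\cdot\frac{4\pi}3R^3$. Taking $R\to\infty$ after $N\to\infty$, we obtain
\begin{equation}
Q_B\sim(1-\epsilon)\frac{3\,(3N\ln2)^{4/3}}{4\pi(L_*+\tau)} .
\end{equation}
This is $(3/5)^{1/3}$ times the value for a ball of radius $R$ in flat space. Both limits are taken within the test-field approximation.

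\section{Reservoir at the Hawking temperature}\label{sec:thermal}

We return to one bit and take $\kappa>0$. The field is now in the Hartle--Hawking state, whose restriction to the exterior is thermal at $T_H$. Its total energy is infinite, so we define the heat as $\langle U^\dagger[H,U]\rangle$, as in Ref.~\cite{jaksic}, and consider protocols for which this expectation exists.

The thermal state is a Gaussian mixture of coherent states $W(\varphi)|0\rangle$, where $\varphi$ is a smooth classical solution and $W$ the displacement operator \cite{glauber}. With $n_T=(e^{\omega/T_H}-1)^{-1}$, the data $\varphi$ and $\dot\varphi$ have covariances $n_T/\omega$ and $\omega n_T$. The observable $U^\dagger[H,U]$ involves only an arbitrarily small neighborhood of $B$. We can therefore cut off the data outside such a neighborhood, which makes the classical energy
\begin{equation}
\mathcal E(\varphi)=\tfrac12\|\dot\varphi\|^2+\tfrac12\langle\varphi,A\varphi\rangle
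\end{equation}
finite.

For a given $\varphi$, write the final mean field as $\varphi+\psi$. The data of $\psi$ have finite energy and vanish outside $B$, because the fields there commute with $U$. Hence
\begin{equation}
\widetilde U=W(\varphi+\psi)^\dagger\,U\,W(\varphi)
\end{equation}
is localized in $B$. Acting on the vacuum, it has the same error $p_e(\varphi)$ as $U$ has on the coherent state.

The final field energy is $\mathcal E(\varphi+\psi)$ plus the energy of the fluctuations about the mean. The latter is the vacuum heat of $\widetilde U$. Equation~(\ref{main}) thus gives
\begin{equation}
Q_\infty(\varphi)\geq\Delta_B\left[\tfrac12-p_e(\varphi)\right]+\mathcal E(\varphi+\psi)-\mathcal E(\varphi).
\end{equation}
Since $\psi\in H_0^1(B)$, we have $\langle\psi,A\psi\rangle\geq(\pi/2R)^2\|\psi\|^2$. Completing the squares yields
\begin{equation}
\mathcal E(\varphi+\psi)-\mathcal E(\varphi)\geq-\frac12\|\chi\dot\varphi\|^2-\frac{2R^2}{\pi^2}\|\chi A\varphi\|^2 .
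\end{equation}
Averaging over $\varphi$, we find $Q_\infty\geq\Delta_B(\frac12-\epsilon)-\mathcal U$, where
\begin{equation}
\mathcal U=\int\frac{E\,(1+4R^2E^2/\pi^2)}{2(e^{E/T_H}-1)}\,dn_B(E).
\end{equation}
The thermal bound of Ref.~\cite{andrade} subtracts the energy of the whole reservoir. Here the subtracted term is local, and it stays finite without walls.

To estimate it, let $D=\varrho(0)+R$ and suppose that $\kappa D\leq1$. With $z=E/T_H$, we have $4R^2E^2/\pi^2\leq z^2/24$ and $z/(e^z-1)\leq e^{-z/2}/(1+z^2/24)$. The integrand is therefore at most $(\kappa/4\pi)e^{-\pi E/\kappa}$. Appendix~\ref{app:modes} gives
\begin{equation}\label{count}
n_B(E)\leq64\kappa R\,(1+E^3/\kappa^3).
\end{equation}
Integration by parts yields $\mathcal U\leq(16/\pi)(1+6/\pi^3)\kappa^2R$, and hence
\begin{equation}\label{thermal}
Q_\infty\geq\frac{\mu_1}{R}\left(\frac12-\epsilon\right)-7\kappa^2R,\qquad\kappa D\leq1 .
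\end{equation}
The vacuum bound thus persists near extremality, with a correction of order $T_H^2$.

The remaining range is covered by Eq.~(\ref{landauer}). Put $b=\frac12-\epsilon>0$. If $\kappa D\leq\sqrt b/4$, Eq.~(\ref{thermal}) gives $Q_\infty\geq b/2R$. Otherwise, Pinsker's inequality gives $\Delta\mathcal S\geq2b^2$, so that $Q_\infty\geq\kappa b^2/\pi$. In both cases,
\begin{equation}\label{uniform}
Q_\infty\geq\frac{(1/2-\epsilon)^{5/2}}{4\pi[\varrho(0)+R]} .
\end{equation}
This holds for every duration and every Bardeen black hole with the field at its Hawking temperature. For a device at a fixed exterior radius, the right-hand side has a positive extremal limit. The constants in Eqs.~(\ref{thermal}) and (\ref{uniform}) have not been optimized.

\section{Conclusions}

We have shown that the heat of erasure at an extremal Bardeen black hole remains positive when the cavity is removed. A local protocol acts as a mixture of unitaries on the memory and an effective cavity, whose energy is a lower bound on that of the field. Its gap is at least $2.31\,\hbar c/(L_*+c\tau)$, for arbitrary interactions and all angular sectors. The cavity bound of Ref.~\cite{andrade} is the case in which the causal region fills the space between the mirrors. At the Hawking temperature, the heat has a positive lower bound that is uniform up to extremality.

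The explicit protocols show how much room remains. For long operations, the best coefficient of $1/2-\epsilon$ lies between $5.50\,\hbar/\tau$ and $2\pi\hbar/\tau$ at leading order. No coefficient independent of the duration can therefore hold in the open exterior. For many bits, the upper and lower bounds agree at leading order.

We have not found the exact optimum for a single bit. The upper bounds in Eqs.~(\ref{complete}) and (\ref{many}) use a device that spans the causal region, and we have not shown that a thin device attains them. The lower bounds apply to both kinds of device. All the results concern a free test field and the heat it receives; as in the cavity problem, the memory may supply that energy.

\subsection*{Data Availability Statement}

This work is analytical and has no associated data.

\appendix

\section{Local number of modes}\label{app:modes}

We first control the growth of $\varrho$. Write $rf'=(1-f)\sigma$, with $\sigma=(r^2-2g^2)/(r^2+g^2)$. Outside the horizon, $\sigma\geq0$ and $0\leq r\sigma'\leq3/2$. It follows that $(rf')'\leq\sigma'$, and hence $[(rf')^2]'\leq3f'$. Integration from $r_H$ gives $(rf')^2\leq4\kappa^2r_H^2+3f$, so that $f'/2\leq\kappa+1/\varrho$. Since $d\varrho/dx=\sqrt f-\varrho f'/2$, we obtain
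\begin{equation}\label{growth}
|d\varrho/dx|\leq1+\kappa\varrho .
\end{equation}

Let $\zeta_t$ be the Brownian bridge of duration $s$ generated by $\partial_x^2$. It is Gaussian, with variance at most $s/2$. The Feynman--Kac formula \cite{simon} gives
\begin{equation}\label{FK}
\begin{aligned}
\Tr(\chi e^{-sA}\chi)=\int_{-R}^R\frac{dx}{\sqrt{4\pi s}}\,
\mathbb E\Big[&e^{-\int_0^sV_0(x+\zeta_t)dt}\\
&\times\sum_\ell(2\ell+1)e^{-\ell(\ell+1)I}\Big],
\end{aligned}
\end{equation}
where $I=\int_0^s\varrho(x+\zeta_t)^{-2}dt$.

The interval $[\ell^2-\frac12,(\ell+1)^2-\frac12]$ has length $2\ell+1$ and midpoint $\ell(\ell+1)$. Convexity of the exponential therefore bounds the angular sum by $1+1/I$. Jensen's inequality gives $1/I\leq s^{-2}\int_0^s\varrho^2dt$. Thus,
\begin{equation}\label{heat}
\Tr(\chi e^{-sA}\chi)\leq\frac{R}{\sqrt{\pi s}}\Big[1+\frac1s\sup_{|x|\leq R,\,t}\mathbb E\,\varrho(x+\zeta_t)^2\Big],
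\end{equation}
which is finite by Eq.~(\ref{growth}). Moreover,
\begin{equation}\label{cheb}
n_B(E)\leq e\Tr(\chi e^{-A/E^2}\chi).
\end{equation}

As $s\to0$, the angular sum multiplied by $s$ tends to $\varrho(x)^2$. Its second moment stays bounded by the same estimates, so we may take the limit in Eq.~(\ref{FK}). This gives $\Tr(\chi e^{-sA}\chi)\sim\mathcal V(4\pi s)^{-3/2}$, and Karamata's Tauberian theorem \cite{simon} yields Eq.~(\ref{weyl}).

At extremality, Eq.~(\ref{growth}) gives $\varrho(x)\leq\varrho(0)+|x|$. The bracket in Eq.~(\ref{heat}) is then bounded for large $s$, and $n_B(E)=O(E)$ as $E\to0$.

For $\kappa>0$, Eq.~(\ref{growth}) gives $\kappa\varrho(x)\leq e^{\kappa[\varrho(0)+|x|]}$. If $\kappa D\leq1$ and $s\leq\kappa^{-2}$, then for $|x|\leq R$,
\begin{equation}
\kappa^2\,\mathbb E\,\varrho(x+\zeta_t)^2\leq e^2\,\mathbb E\,e^{2\kappa|\zeta_t|}\leq2e^3 .
\end{equation}
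For $E\geq\kappa$, Eqs.~(\ref{heat}) and (\ref{cheb}) now imply
\begin{equation}
n_B(E)\leq\frac{e(1+2e^3)}{\sqrt\pi}\frac{RE^3}{\kappa^2}\leq64\frac{RE^3}{\kappa^2}.
\end{equation}
Since $n_B$ is nondecreasing, Eq.~(\ref{count}) follows for all $E$.

\section{Limit of long operations}\label{app:long}

Because $A_\ell\geq A_0$, the infimum in Eq.~(\ref{gap}) can be taken in the sector $\ell=0$. Set $y=x/R$. The operator $R^2A_0$ is unitarily equivalent to the operator $\omega_R^2$ with form
\begin{equation}
\mathfrak q_R(u)=\int\big(|\partial_yu|^2+R^2V_0(Ry)|u|^2\big)dy .
\end{equation}
Equation~(\ref{hardy}) implies $|u(0)|^2\leq C\mathfrak q_R(u)/R$. Let $\omega_\infty^2$ be $-\partial_y^2$ with a Dirichlet condition at $y=0$. For real $h\in L^2$ and $s>0$,
\begin{equation}
\langle h,(\omega_R^2+s)^{-1}h\rangle=\max_u\big[2\langle h,u\rangle-\mathfrak q_R(u)-s\|u\|^2\big].
\end{equation}

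The potential $R^2V_0(Ry)$ tends to zero uniformly on compact sets that exclude the origin. Trial functions in $C_c^\infty(\mathbb R\setminus\{0\})$ therefore show that the lower limit is at least $\langle h,(\omega_\infty^2+s)^{-1}h\rangle$. Conversely, the maximizers are bounded in $H^1$ and their values at the origin tend to zero. Their weak limits thus satisfy the Dirichlet condition, and weak lower semicontinuity gives the opposite inequality. Convergence for all $s>0$ implies that the spectral measure of $\omega_R$ in any fixed vector converges weakly to that of $\omega_\infty$.

Now take normalized minimizers $v_R$ of Eq.~(\ref{gap}) along a sequence on which $R\Delta_B$ tends to its lower limit. This limit is finite by Eq.~(\ref{sine}). The rescaled $v_R$ are supported in $[-1,1]$, and they are bounded in $H^{1/2}$ because $\omega_R\geq(-\partial_y^2)^{1/2}$. A subsequence therefore converges in $L^2$ to a unit vector $v$. For every $\Lambda>0$,
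\begin{equation}
\liminf_{R\to\infty}R\Delta_B\geq\langle v,\min(\omega_\infty,\Lambda)v\rangle .
\end{equation}
On each half-line, $\omega_\infty$ acts as $(-\partial_y^2)^{1/2}$ on the odd extension. Odd functions on $(-1,1)$ are orthogonal to the first eigenfunction, so $\langle v,\omega_\infty v\rangle\geq\mu_2$. Letting $\Lambda\to\infty$ proves Eq.~(\ref{long}).

Finally, the rescaled sine mode is $\sqrt2\sin\pi y$ on $(0,1)$. Its sine transform gives the limiting spectral measure
\begin{equation}
\frac{4\pi\sin^2k}{(\pi^2-k^2)^2}\,dk,\qquad k>0 .
\end{equation}
Equations~(\ref{sine}) and (\ref{hardy2}) bound $\langle\omega_R^{2}\rangle$ and $\langle\omega_R^{-2}\rangle$ uniformly for large $R$. The moments $\langle\omega_R^{\pm1}\rangle$ therefore converge, and Eq.~(\ref{w}) gives
\begin{equation}
Rw\to\pi\int_0^\infty\frac{\sin^2k\,dk}{k(\pi^2-k^2)}=\frac1\pi\int_0^\pi\frac{\sin^2k}{k}\,dk .
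\end{equation}
The last step uses partial fractions and the periodicity of $\sin^2k$. In terms of Euler's constant and the cosine integral, the result is $[\gamma_E+\ln2\pi-\operatorname{Ci}(2\pi)]/2\pi=0.3879\ldots$.

\end{document}
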